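\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\newcommand{\one}{\mathbf 1}

\title{Parabolic isometries of Thompson's groups\\ and a cube root law for CAT(0) cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the translation length and the isometry type of every element of Thompson's groups $F$, $T$ and $V$ on Farley's CAT(0) cube complexes. For $F$ this solves a problem of Salajan. In particular, an element of $F$ with no fixed point in $(0,1)$ is parabolic unless it is conjugate to a power of the first standard generator. We also characterize the parabolic automorphisms of an arbitrary CAT(0) cube complex, and compute the orbit growth of every automorphism up to a bounded error. In a locally finite complex one always has $d(x,g^nx)=n|g|+c\,n^{1/3}+O(1)$, and $g$ is parabolic exactly when $c>0$.
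\end{abstract}

\section{Introduction}

This chapter states the results and introduces the tools used to prove them.

\subsection{History and Results}

Thompson's group $V$ consists of the homeomorphisms of the Cantor set $C=\{0,1\}^{\mathbb N}$ that locally replace one prefix by another. Its subgroups $T$ and $F$ preserve the cyclic and the lexicographic order respectively. Through binary expansions, $F$ is the usual group of piecewise linear maps of $[0,1]$. Farley \cite{F1,F2} proved that each $G\in\{F,T,V\}$ acts properly on a locally finite, infinite dimensional CAT(0) cube complex $X_G$.

The \emph{translation length} of an isometry is $|g|=\inf_x d(x,gx)$. The isometry is \emph{parabolic} if the infimum is not attained. Otherwise it is \emph{elliptic} or \emph{hyperbolic}, according as $|g|=0$ or $|g|>0$. Finite dimensional cube complexes have no parabolic automorphisms \cite{Br}, and Farley asked whether the same holds for the actions of diagram groups such as $F$. Salajan \cite{Sal} showed that it does not. Call $g\in F$ \emph{irreducible} if it has no fixed point in $(0,1)$. His main theorem says that such an element has
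$$|g|^2=(\log_2g'(0))^2+(\log_2g'(1))^2,$$
and that it is parabolic when $g'(0)g'(1)\neq1$. He remarks that the other translation lengths in $F$ can also be computed, and poses as his Problem 1 the determination of the type of every element of $F$. Algom-Kfir, Wajnryb and Witowicz \cite{AWW} also exhibited a parabolic element of $F$. We know of no classification since then.

We solve the problem for all three groups. A \emph{cone} is the set $wC$ of sequences with a given prefix $w$. Cones correspond to standard dyadic intervals. An element is \emph{rigid} on $wC$ if it has the form $wz\mapsto w'z$ there, and then its derivative on $wC$ is $2^{|w|-|w'|}$. For a point $p\in C$ of period $m$ under $g$, put
$$\lambda(p)=\tfrac1m\log_2(g^m)'(p).$$
Let $N(g)$ be the number of cones on which $g$ is not rigid. This is the number of carets in either tree of its reduced diagram. Elements of finite order are elliptic, so we leave them aside.

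\begin{theorem}\label{T1}
Let $G$ be $F$, $T$ or $V$, and let $g\in G$ have infinite order. Its translation length on $X_G$ is
$$|g|=\Big(\sum_p\lambda(p)^2\Big)^{1/2},$$
where $p$ runs over the periodic points of $g$ in $C$; only finitely many terms are non-zero. The following are equivalent, and $g$ is parabolic when they fail.
\begin{itemize}
\item[(a)] $g$ is hyperbolic.
\item[(b)] For each cone $I$ containing no periodic point, the set $\{n\in\mathbb Z: g^n\text{ is rigid on }I\}$ is finite or cofinite.
\item[(c)] $\lim_{n\to\infty}2N(g^n)/n=\sum_p|\lambda(p)|$.
\end{itemize}
\end{theorem}

For $g\in F$, a dyadic fixed point in $(0,1)$ contributes both of its one-sided slopes, and any other fixed point contributes once. Proposition \ref{bumps} describes the hyperbolic elements of $F$ explicitly. It has two consequences. Let $x_0\in F$ be the generator $00z\mapsto0z$, $01z\mapsto10z$, $1z\mapsto11z$.

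\begin{corollary}\label{C1}
An irreducible element of $F$ is hyperbolic if and only if it is conjugate in $F$ to a non-zero power of $x_0$. All other irreducible elements are parabolic.
\end{corollary}

\begin{corollary}\label{C2}
Every non-abelian subgroup of $F$ contains a parabolic element.
\end{corollary}

The next theorem measures how far a parabolic element is from having an axis. It applies to $X_G$, but needs nothing beyond local finiteness.

\begin{theorem}\label{T2}
Let $g$ be an automorphism of a locally finite CAT(0) cube complex. There is $c(g)\geq0$ such that, for every point $x$,
$$d(x,g^nx)=n|g|+c(g)\,n^{1/3}+O(1)\qquad(n\to\infty).$$
Moreover $g$ is parabolic if and only if $c(g)>0$, and in that case $|g|>0$.
\end{theorem}

Finally we remove local finiteness. By Haglund's theorem \cite{Ha}, an automorphism none of whose powers inverts a hyperplane either fixes a vertex or translates a bi-infinite combinatorial geodesic, called a \emph{combinatorial axis}. There are no inversions on the cubical subdivision. So the following statement covers every non-elliptic automorphism.

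\begin{theorem}\label{T3}
Let $g$ be an automorphism with a combinatorial axis in an arbitrary CAT(0) cube complex.
\begin{itemize}
\item[(a)] If some hyperplane $h$ crossing the axis crosses $g^kh$ for all $k\neq0$, then $g$ is parabolic. Otherwise $g$ is hyperbolic.
\item[(b)] If $|g|>0$, then $d(x,g^nx)=n|g|+c\,n^{1/3}+c'\log n+O(1)$ with $c,c'\geq0$.
\item[(c)] If $|g|=0$, then $d(x,g^nx)=c''\sqrt n+O(1)$ with $c''>0$.
\end{itemize}
\end{theorem}

All the constants, including $|g|$, are given by finite dimensional convex minimization problems (Propositions \ref{length} and \ref{orbit}).

\medskip
\noindent\textbf{Overview.} In the rest of this chapter we describe the model and express CAT(0) distance as the least cost of a schedule for crossing hyperplanes. Chapter 2 proves Theorems \ref{T3} and \ref{T2}. Chapter 3 proves Theorem \ref{T1} and the corollaries, and computes $c(g)$ in an example.

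Several ingredients come from earlier work. The distance formula rests on the description of intervals by posets in Ardila, Owen and Sullivant \cite{AOS}, who also treat geodesics by convex optimization. The poset of hyperplanes crossing an axis was studied by Fern\'os, Forester and Tao \cite{FFT}, who work with the combinatorial metric and determine when the associated complex is finite dimensional. The graph used in Chapter 3 is the reduced closed strand diagram of Belk and Matucci \cite{BM}, without its free loops. The link between its cycles and the dynamics of $g$ is theirs too, and we reprove the version we need.

\subsection{Notation}

Let $Y$ be a CAT(0) cube complex, with CAT(0) distance $d$ and combinatorial distance $\rho$. A hyperplane $h$ with a chosen half-space $h^+$ defines a coordinate $x\mapsto x_h\in[0,1]$. It equals $1$ on the vertices of $h^+$ and $0$ on the other vertices, and it is affine on cubes. A piecewise linear path $\gamma$ has squared speed $\sum_h(\gamma_h')^2$.

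We write $h<h'$ if $h'^+\subsetneq h^+$. For vertices $x,y$, let $P(x,y)$ be the poset of hyperplanes separating them, oriented so that $y\in h^+$. Two distinct elements are incomparable exactly when they cross. We use the following standard facts (\cite{Sag,AOS}, and the appendices of \cite{Le} for arbitrary dimension).
\begin{itemize}
\item[(H1)] Any two points lie in a finite convex subcomplex, so they are joined by a piecewise linear geodesic.
\item[(H2)] If $h<h'$ and $z_{h'}>0$, then $z_h=1$.
\item[(H3)] The coordinates identify the cubical convex hull of two vertices $x,y$ with the set of all $z\in[0,1]^{P(x,y)}$ satisfying (H2). The combinatorial geodesics from $x$ to $y$ correspond to the linear extensions of $P(x,y)$.
\end{itemize}
For compact intervals of $\mathbb R$, possibly points, $I\le J$ means $\max I\le\min J$.

\subsection{The Model}

Fix $G\in\{F,T,V\}$. For a word $w$, the map $\iota_w(z)=wz$ is a \emph{standard chart}. A \emph{chart} is a map $\phi=f\iota_w:C\to C$ with $f\in G$. We write $\phi w$ for $\phi\circ\iota_w$, and call $\phi0$ and $\phi1$ the \emph{children} of $\phi$. Note that $\phi w$ is standard for all long enough $w$, and that $g$ is rigid on $wC$ exactly when $g\iota_w$ is standard.

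A vertex of $X_G$ is a finite set of charts whose images partition $C$. A \emph{split} replaces a chart $\phi$ of a vertex by its children, and a \emph{merge} is the reverse move. These moves are the edges, and in both cases we call $\phi$ the \emph{label}. A cube is spanned by the splits of any set of charts of a vertex. Opposite edges of a square have the same label. The group acts by composition on the left, and the base vertex is $O=\{\mathrm{id}\}$.

This is Farley's complex. For $F$, the vertex denoted in \cite{Sal} by a function $f:[0,1]\to[0,n]$ is the set of restrictions of $f^{-1}$ to the $n$ unit intervals. The two conventions for the action differ by $g\mapsto g^{-1}$, which affects none of our statements.

Vertex stabilizers are finite. Orienting every edge in the direction of its split shows that no element inverts a hyperplane. Hence every element of infinite order has a combinatorial axis.

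For a vertex $x$ put $Z(x)=\{\phi w:\phi\in x,\ w\text{ a word}\}$, as in Hughes \cite{Hu}. This is a binary forest whose set of roots is $x$. In particular it is closed under taking children, and two distinct elements of it have no common child. A split removes its label from $Z(x)$, and a merge adds its label.

\begin{lemma}\label{zip}
We have $\rho(x,y)=|Z(x)\triangle Z(y)|$. An edge path is geodesic if and only if its labels are distinct. Also $\rho(O,gO)=2N(g)$.
\end{lemma}

\begin{proof}
Each $Z(x)$ differs by a finite set from the set $Z(O)$ of standard charts. So $Z(x)\cap Z(y)$ is cofinite in both forests, and it is closed under taking children. Splitting the elements of $Z(x)\setminus Z(y)$, parents first, leads from $x$ to the vertex with this forest. We can do the same from $y$. This gives a path of length $|Z(x)\triangle Z(y)|$, and no path is shorter. The second claim follows.

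Finally, $Z(gO)\setminus Z(O)$ consists of the $N(g)$ non-standard charts $g\iota_w$, and a path from $O$ to $gO$ has as many splits as merges.
\end{proof}

\subsection{Schedules}

\begin{definition}
A \emph{schedule} of a poset $P$ is a family of non-degenerate compact intervals $(I_h)_{h\in P}$ with $I_h\le I_{h'}$ whenever $h<h'$. Its \emph{cost} is $\sum_h1/|I_h|$. For finite $P$, let $D(P)\ge 0$ be the square root of the least cost of a schedule in $[0,1]$.
\end{definition}

The minimum exists by compactness. In an interval of length $s$ the least cost is $D(P)^2/s$.

\begin{lemma}[The distance formula]\label{dist}
For vertices $x,y$ of $Y$ we have $d(x,y)=D(P(x,y))$.
\end{lemma}

\begin{proof}
Given a schedule in $[0,1]$, let the coordinate $h$ rise linearly from $0$ to $1$ during $I_h$. By (H3) this defines a path from $x$ to $y$. Its energy, the integral of its squared speed, is the cost. So $d(x,y)^2$ is at most the cost.

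Conversely, let $\gamma:[0,1]\to Y$ be the geodesic with constant speed. Put
\begin{equation}\label{ab}
a_h=\inf\{t:\gamma_h(t)>0\},\qquad b_h=\inf\{t:\gamma_h(t)=1\}.
\end{equation}
By (H2) the intervals $[a_h,b_h]$ form a schedule. By Cauchy--Schwarz, $\int(\gamma_h')^2\ge1/(b_h-a_h)$. So its cost is at most $d(x,y)^2$.
\end{proof}

\section{Isometries}

Throughout this chapter $g$ is an automorphism of $Y$ with a combinatorial axis through a vertex $o$. Section 2.1 finds its translation length and type. Section 2.2 defines the remaining constants, and Section 2.3 estimates the orbit.

\subsection{Translation Lengths}

Put $A=P(o,go)$. The hyperplanes crossing the axis are the $g^kv$ with $v\in A$ and $k\in\mathbb Z$. They are all distinct, and
$$P(o,g^no)=\{g^kv:v\in A,\ 0\le k<n\}.$$
Write $v\prec w$ if $v<g^mw$ for some $m$; necessarily $m\ge0$. This relation on $A$ is transitive.

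Call $v$ \emph{recurrent} if $v\prec v$, and \emph{transient} otherwise. Thus $v$ is transient exactly when it crosses all its other translates. The set $R$ of recurrent elements is divided into \emph{classes} by the relation $v\prec w\prec v$. The classes and the transient elements form a finite poset $Q$ under $\prec$.

\begin{definition}
A \emph{delay graph} is a finite directed graph on $A$, with an integer \emph{delay} $m_e\ge0$ on each edge, such that:
\begin{itemize}
\item[(i)] $v<g^{m_e}w$ for each edge $e:v\to w$;
\item[(ii)] if $v<g^mw$, there is a non-trivial directed path from $v$ to $w$ of total delay at most $m$.
\end{itemize}
A \emph{periodic schedule} is a family of non-degenerate intervals $[a_v,b_v]$, $v\in A$, with $b_v\le a_w+m_e$ for each edge $e:v\to w$. Its cost is $\sum_{v\in A}1/(b_v-a_v)$.
\end{definition}

Delay graphs exist: whenever $v\prec w$, draw an edge with the least possible delay. Fix one. The condition on a periodic schedule says exactly that $g^kv\mapsto[a_v+k,b_v+k]$ is a schedule of all the hyperplanes crossing the axis.

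For a class $K$, let $E_K$ be the least cost of a periodic schedule of the subgraph induced on $K$. It is attained. Indeed, this subgraph is strongly connected, so its periodic schedules are bounded up to a common translation, and the cost tends to infinity when a length tends to zero. Fix a minimizer, and denote its lengths by $\tau_v$, $v\in K$. Put $E=\sum_KE_K$.

We can combine these minimizers with intervals of any prescribed lengths for the transient elements. To obtain a periodic schedule, go through $Q$ along a linear extension and translate each block far enough to the right. Hence the infimum of the costs of periodic schedules is $E$, and it is attained if and only if $A=R$.

\begin{proposition}\label{length}
We have $|g|^2=E$. If $A=R$ then $g$ is hyperbolic, and otherwise it is parabolic.
\end{proposition}

\begin{proof}
Given a periodic schedule, let the coordinate $g^kv$ rise linearly during $[a_v+k,b_v+k]$. Applying (H3) to $g^{-j}o$ and $g^jo$ for large $j$, we obtain a path $\gamma:\mathbb R\to Y$ with $\gamma(t+1)=g\gamma(t)$. Any piecewise linear path with this equivariance satisfies
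\begin{equation}\label{unfold}
\sum_{v\in A}\sum_{k\in\mathbb Z}\int_0^1(\gamma_{g^kv}')^2=\sum_{v\in A}\int_{\mathbb R}(\gamma_v')^2 .
\end{equation}
For our path the left side is the energy on $[0,1]$ and the right side is the cost. So $d(\gamma(0),g\gamma(0))^2$ is at most the cost.

Conversely, let $x\in Y$, and let $\gamma$ traverse the geodesic $[g^kx,g^{k+1}x]$ at constant speed during $[k,k+1]$. By (H1), all but finitely many coordinates agree on $\gamma([0,1])$ with those of $o$. Hence, for $v\in A$, we have $\gamma_v(t)=0$ for $t\ll0$ and $\gamma_v(t)=1$ for $t\gg0$. Formula \eqref{ab} now defines a periodic schedule. By Cauchy--Schwarz and \eqref{unfold}, its cost is at most $d(x,gx)^2$.

So the two infima agree, and one is attained exactly when the other is.
\end{proof}

This proves Theorem \ref{T3}(a). We also need the dual form of the minimization on $K$.

\begin{lemma}\label{flow}
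There are numbers $f_e\ge0$ on the edges inside $K$ such that, for every $v\in K$,
$$\sum_{e\text{ into }v}f_e=\sum_{e\text{ out of }v}f_e=\tau_v^{-2},\qquad\text{and}\qquad\sum_ef_em_e=E_K.$$
\end{lemma}

\begin{proof}
The constraints are affine, so the minimizer has Lagrange multipliers $f_e\ge0$. Differentiating $\sum_v(b_v-a_v)^{-1}+\sum_{e:v\to w}f_e(b_v-a_w-m_e)$ in $a_v$ and $b_v$ gives the first two identities. Complementary slackness gives
$$\sum_ef_em_e=\sum_{e:v\to w}f_e(b_v-a_w)=\sum_v\tau_v^{-2}(b_v-a_v)=E_K.\qedhere$$
\end{proof}

\subsection{Transient Hyperplanes}

Divide the transient elements into four sets. The elements of $B_0$ have both a recurrent predecessor and a recurrent successor for $\prec$. Those of $B_+$ have only a recurrent predecessor, those of $B_-$ have only a recurrent successor, and those of $B_*$ have neither. By transitivity:
\begin{itemize}
\item[$(*)$] $B_-$ is closed under predecessors, $B_+$ is closed under successors, and no element of $B_*$ is related to an element of $R\cup B_0$.
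\end{itemize}
Put $D_\pm=D(B_\pm,\prec)$. On vectors $u=(u_K)$ indexed by the classes we use the inner product $\langle u,u'\rangle=\sum_KE_Ku_Ku'_K$. The vector with all entries $1$ is denoted $\one$.

\begin{definition}
A \emph{configuration} assigns a point $J_K=\{u_K\}$ to each class and a non-degenerate compact interval $J_v$ to each transient element, so that $J_q\le J_{q'}$ whenever $q\prec q'$ in $Q$. We write $W_0,W_-,W_+$ for the sums of $1/|J_v|$ over $B_0,B_-,B_+$. Taking the infimum over all configurations, put
$$\mu=\inf\|u\|\,W_0,\qquad\nu=\mu^{2/3}.$$
\end{definition}

\begin{lemma}\label{support}
Suppose $R\ne\emptyset$. Then $\mu>0$ if and only if $B_0\neq\emptyset$. There is a configuration whose vector $u=\xi$ satisfies $\langle\xi,\one\rangle=0$ and $\|\xi\|^2=W_0=\nu$. There are also vectors $\eta_\pm$ with non-negative entries and $\langle\eta_\pm,\one\rangle=1$, such that every configuration contained in $[0,n]$ satisfies
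\begin{equation}\label{three}
W_0\langle\xi,u\rangle\ge\nu^2,\qquad W_-\langle\eta_-,u\rangle\ge D_-^2,\qquad W_+\big(n-\langle\eta_+,u\rangle\big)\ge D_+^2,
\end{equation}
with all factors non-negative.
\end{lemma}

\begin{proof}
By $(*)$, a configuration given on the classes and $B_0$ extends to $Q$: put $B_-$ far to the left, $B_+$ far to the right, and $B_*$ between them. If $B_0=\emptyset$, then $\mu=0$ and we take $\xi=0$.

Otherwise let $\Omega$ be the set of vectors $u$ of configurations with $W_0\le1$. It is non-empty, convex and invariant under adding multiples of $\one$. In such a configuration each $J_v$, $v\in B_0$, has length at least $1$ and lies between $\min_Ku_K$ and $\max_Ku_K$. Hence $\Omega$ is closed and does not contain $0$. Let $u^*$ be its point of least norm. Then $\langle u^*,\one\rangle=0$.

Rescaling shows that $W_0u\in\Omega$ for every configuration. Therefore
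$$W_0\langle u^*,u\rangle\ge\|u^*\|^2 .$$
It follows that $\mu=\|u^*\|>0$, and that $u^*$ comes from a configuration with $W_0=1$. Rescaling this configuration by $\mu^{-2/3}$ gives $\xi$ and the first inequality.

If $B_+=\emptyset$, any non-negative $\eta_+$ with $\langle\eta_+,\one\rangle=1$ will do. Otherwise consider the convex set of vectors $u$ of configurations in $(-\infty,0]$ with $W_+\le1$. The intervals of $B_+$ lie in $[\min_Ku_K,0]$, so $\min_Ku_K\le-D_+^2$. Thus this set misses the open orthant $\{u:u_K>-D_+^2\text{ for all }K\}$. A separating functional is bounded below on the orthant, so its coefficients are non-negative. Normalizing it gives $\eta_+$ with $\langle\eta_+,u\rangle\le-D_+^2$ on our set. For a configuration in $[0,n]$, apply this to $W_+(u-n\one)$. The construction of $\eta_-$ is symmetric.
\end{proof}

\subsection{Orbits}

\begin{proposition}\label{orbit}
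If $R\neq\emptyset$, then
$$d(o,g^no)=n|g|+\frac{3(\pi\mu)^{2/3}}{2|g|}\,n^{1/3}+\frac{D_-^2+D_+^2}{2|g|}\log n+O(1).$$
If $R=\emptyset$, then $d(o,g^no)=D(A,\prec)\sqrt n+O(1)$.
\end{proposition}

Here is the idea. A transient hyperplane is cheap to cross if it is given a long time, and for $B_0$ this forces some classes to run ahead of others. A lead $r(t)$ costs $\nu\int(r'^2+1/r)$, which is the action of the radial Kepler problem. We use the classical cycloid solution of that problem twice, to build a schedule and to build a matching lower bound.

Below, $n$ is large and $k_0$ is a large integer independent of $n$. Implied constants do not depend on $n$, $k$ or $t$. Put $\delta=\delta(t)=\min(t,n-t)$, and define $r$ on $[0,n]$ by
$$t=\frac n{2\pi}(\theta-\sin\theta),\qquad r=\frac12\Big(\frac n\pi\Big)^{2/3}(1-\cos\theta),\qquad0\le\theta\le2\pi.$$
Direct computation gives $r(n-t)=r(t)$ and
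$$r''=-\frac1{2r^2},\qquad r'^2\le\frac1r,\qquad\int_0^nr'^2=\pi^{2/3}n^{1/3},\qquad\int_0^n\frac1r=2\pi^{2/3}n^{1/3}.$$
For $\theta\le\pi$ we have $t\asymp n\theta^3$ and $r\asymp n^{2/3}\theta^2$. Hence
$$r\asymp\delta^{2/3},\qquad r'=O(\delta^{-1/3}),\qquad r''=O(\delta^{-4/3}).$$

We will use the following \emph{summation rules}. For $\delta\geq 1$, the functions $r'^2$, $1/r$, $1/t$ and $1/(n-t)$ have derivatives $O(\delta^{-5/3})$. So their integrals over $[k_0,n-k_0]$, and their sums over the integers or the half-integers of that interval, are respectively
$$\pi^{2/3}n^{1/3},\qquad2\pi^{2/3}n^{1/3},\qquad\log n,\qquad\log n,$$
up to $O(1)$. The corresponding sums of $r'^3$ vanish by symmetry, and those of $\delta^{-4/3}$ are $O(1)$. Put
$$\Psi(n)=nE+3\nu\pi^{2/3}n^{1/3}+(D_-^2+D_+^2)\log n,\qquad\kappa=\sum_KE_K\xi_K^3 .$$

\begin{proof}[Proof of Proposition \ref{orbit}]
We assume $R\neq\emptyset$ until the last paragraph.

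\medskip\noindent\emph{The upper bound.}
Take a periodic schedule $[a_v,b_v]$ with $b_v-a_v=\tau_v$ on $R$, and take the configuration of Lemma \ref{support}. Write $J_v=[\alpha_v,\beta_v]$ for $v\in B_0$, and put $\alpha_v=\beta_v=\xi_K$ for $v\in K$. Let $M$ bound the absolute values of all the $a_v,b_v,\alpha_v,\beta_v$. For large $k_0$ we have $M|r'|\le1/2$ and $Mr\le\delta/2$ wherever $\delta\ge k_0-M$. In that range, and for $|\alpha|\le M$, the function
$$\Theta(t,\alpha)=t+\alpha r(t)$$
is strictly increasing in each variable and satisfies $|\Theta-t|\le\delta/2$.

For integers $k_0\le k\le n-k_0$ put $S_k^\pm=\Theta(k\pm M,\pm M)$, and schedule the hyperplanes $g^kv$ as follows. For $v\in R\cup B_0$ use
$$[\Theta(k+a_v,\alpha_v),\ \Theta(k+b_v,\beta_v)]\subseteq[S_k^-,S_k^+].$$
For $B_-$, $B_*$ and $B_+$ use fixed optimal schedules of these posets, rescaled respectively to
$$[0,\min(S_k^-,n/3)],\qquad[n/3,2n/3],\qquad[\max(S_k^+,2n/3),n].$$

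To check that this is a schedule, let $g^kv<g^{k'}w$. Then $v\prec w$, $k\le k'$ and $k+b_v\le k'+a_w$. If $v,w\in R\cup B_0$, we also have $\beta_v\le\alpha_w$, and the monotonicity of $\Theta$ gives the required order. In all other cases $(*)$ shows that the interval of $g^kv$ precedes that of $g^kw$, and all endpoints are non-decreasing in $k$.

We compute the cost at level $k$, evaluating $r$ and $\delta$ at $k$. For $v\in K$ the length is $\tau_v(1+\xi_Kr')+O(\delta^{-4/3})$. Since $\langle\xi,\one\rangle=0$ and $\|\xi\|^2=\nu$, the cost of $R$ is
$$\sum_K\frac{E_K}{1+\xi_Kr'}+O(\delta^{-4/3})=E+\nu r'^2-\kappa r'^3+O(\delta^{-4/3}).$$
For $v\in B_0$ the length is $|J_v|r+O(1)$, so $B_0$ costs $\nu/r+O(\delta^{-4/3})$. Since $S_k^\pm=k+O(\delta^{2/3})$, the other three sets cost
$$\frac{D_-^2}k+\frac{D_+^2}{n-k}+O(\delta^{-4/3})+O(1/n).$$
By the summation rules the total cost is $\Psi(n)+O(1)$. Lemma \ref{dist} gives
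\begin{equation}\label{up}
d(g^{k_0}o,g^{n-k_0+1}o)^2\le n\big(\Psi(n)+O(1)\big).
\end{equation}

\medskip\noindent\emph{The lower bound.}
Take a schedule of $P(o,g^no)$ in $[0,n]$ of cost $d(o,g^no)^2/n$. Let $[a_{v,k},b_{v,k}]$ be the interval of $g^kv$.

\smallskip\noindent\emph{Step 1. Sorting.}
For each $v$, rearrange each of the sequences $(a_{v,k})_k$ and $(b_{v,k})_k$ in non-decreasing order. This keeps the lengths positive and does not increase the cost. Indeed, up to reindexing, it is achieved by repeatedly exchanging the right endpoints of two nested intervals, and $1/t$ is convex.

For an edge $e:v\to w$, the inequalities
\begin{equation}\label{edge}
b_{v,k}\le a_{w,k+m_e}\qquad(0\le k<n-m_e)
\end{equation}
survive the sorting. To see this, note that among the $k+m_e+1$ smallest of the original numbers $a_{w,j}$, at least $k+1$ have $j\ge m_e$. Each of these is at least the original $b_{v,j-m_e}$.

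From now on we use the sorted numbers. Choose an integer $\Lambda$ that bounds every $m_e$, and such that any $v\prec w$ are joined by a non-trivial path of total delay at most $\Lambda$. Then
\begin{equation}\label{far}
b_{v,k}\le a_{w,k'}\qquad\text{if }v\prec w\text{ and }k'\ge k+\Lambda .
\end{equation}

\smallskip\noindent\emph{Step 2. A clock for each class.}
With the numbers $f_e$ of Lemma \ref{flow}, put
$$U_K(k)=\frac1{E_K}\sum_{e:v\to w\text{ in }K}f_e\sum_{j=0}^{m_e-1}a_{w,k+j}.$$
This is a convex combination of numbers $a_{w,j}$ with $w\in K$ and $k\le j<k+\Lambda$. By \eqref{edge} and Lemma \ref{flow},
$$E_K\big(U_K(k+1)-U_K(k)\big)=\sum_{e:v\to w}f_e(a_{w,k+m_e}-a_{w,k})\ge\sum_{v\in K}\tau_v^{-2}(b_{v,k}-a_{v,k}).$$
For any $p>0$, the inequality $1/t\ge2\sqrt p/\tau_v-pt/\tau_v^2$ therefore gives
\begin{equation}\label{clock}
\sum_{v\in K}\frac1{b_{v,k}-a_{v,k}}\ge2E_K\sqrt p-pE_K\big(U_K(k+1)-U_K(k)\big).
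\end{equation}

Choose integers $s_q\ge0$, $q\in Q$, with $s_{q'}\ge s_q+2\Lambda$ for distinct $q\prec q'$. Take $k_0>\max s_q+2\Lambda$, and write $k_1=n-k_0$. For $k_0\le k\le k_1$ put
$$u_K(k)=U_K(k+s_K),\qquad J_v(k)=[a_{v,k+s_v},b_{v,k+s_v}]\quad(v\text{ transient}).$$
By \eqref{far} this is a configuration in $[0,n]$. Denote its three sums by $W_0(k)$ and $W_\pm(k)$.

\smallskip\noindent\emph{Step 3. Summation by parts.}
Define the vector
$$p(t)=\one-2r'(t)\,\xi-\frac{D_-^2}t\,\eta_--\frac{D_+^2}{n-t}\,\eta_+ .$$
For large $k_0$ its entries are at least $1/2$ on $[k_0,k_1]$. Apply \eqref{clock} at the index $k+s_K$, with the number $p_K(k+\frac12)$. Summing, we get
\begin{align}
\frac{d(o,g^no)^2}n\ge{}&\sum_{k=k_0}^{k_1-1}\Big[2\sum_KE_K\sqrt{p_K(k+\tfrac12)}-\big\langle p(k+\tfrac12),u(k+1)-u(k)\big\rangle\Big]\notag\\
&+\sum_{k=k_0+1}^{k_1-1}\big(W_0(k)+W_-(k)+W_+(k)\big).\label{main}
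\end{align}
Let $\int_k$ denote the integral over $[k-\frac12,k+\frac12]$. Since $r''=-1/(2r^2)$,
$$p(k+\tfrac12)-p(k-\tfrac12)=\sigma^0_k\xi+\sigma^-_k\eta_--\sigma^+_k\eta_+,$$
where
$$\sigma^0_k=\int_k\frac1{r^2},\qquad\sigma^-_k=\int_k\frac{D_-^2}{t^2},\qquad\sigma^+_k=\int_k\frac{D_+^2}{(n-t)^2}.$$
We sum the inner products in \eqref{main} by parts. As $0\le u_K(k)\le n$, the boundary terms satisfy
$$\langle p(k_1-\tfrac12),u(k_1)\rangle-\langle p(k_0+\tfrac12),u(k_0)\rangle\le n\Big(E-\frac{D_+^2}{k_0+\frac12}\Big)\le nE-n\sum_{k=k_0+1}^{k_1-1}\sigma_k^+ .$$
Hence
\begin{equation}\label{parts}
\frac{d(o,g^no)^2}n\ge\sum_{k=k_0}^{k_1-1}2\sum_KE_K\sqrt{p_K(k+\tfrac12)}\;-nE+\sum_{k=k_0+1}^{k_1-1}\Phi_k,
\end{equation}
where
\begin{align*}
\Phi_k={}&\big[W_0(k)+\sigma_k^0\langle\xi,u(k)\rangle\big]+\big[W_-(k)+\sigma_k^-\langle\eta_-,u(k)\rangle\big]\\
&+\big[W_+(k)+\sigma_k^+(n-\langle\eta_+,u(k)\rangle)\big].
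\end{align*}

\smallskip\noindent\emph{Step 4. Evaluation.}
Apply to each bracket the inequality of arithmetic and geometric means, then \eqref{three}, then Cauchy--Schwarz. This gives
$$\Phi_k\ge2\nu\sqrt{\sigma_k^0}+2D_-\sqrt{\sigma_k^-}+2D_+\sqrt{\sigma_k^+}\ge2\int_k\Big(\frac\nu r+\frac{D_-^2}t+\frac{D_+^2}{n-t}\Big).$$
The expansion $2\sqrt{1-\varepsilon}=2-\varepsilon-\varepsilon^2/4-\varepsilon^3/8+O(\varepsilon^4)$ gives
$$2\sum_KE_K\sqrt{p_K(t)}=2E-\frac{D_-^2}t-\frac{D_+^2}{n-t}-\nu r'^2-\kappa r'^3+O(\delta^{-4/3}).$$
Insert both estimates in \eqref{parts} and use the summation rules. The coefficient of $\nu\pi^{2/3}n^{1/3}$ is $4-1$, and that of $(D_-^2+D_+^2)\log n$ is $2-1$. Thus
\begin{equation}\label{low}
d(o,g^no)^2\ge n\big(\Psi(n)-O(1)\big).
\end{equation}

The distances in \eqref{up} and \eqref{low} differ by $O(1)$. Also
$$\sqrt{n(\Psi(n)+O(1))}=n\sqrt E+\frac{\Psi(n)-nE}{2\sqrt E}+O(1).$$
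Since $E=|g|^2$, the first formula follows.

\medskip\noindent\emph{The case $R=\emptyset$.}
Put $D=D(A,\prec)$. Using one optimal schedule of $(A,\prec)$ at every level gives $d(o,g^no)^2\le nD^2$. Conversely, Steps 1 and 2 apply with no classes. They give $n-O(1)$ schedules $(J_v(k))_v$ of $(A,\prec)$ in $[0,n]$, each of cost at least $D^2/n$. So $d(o,g^no)^2\ge(n-O(1))D^2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T3} and \ref{T2}]
Changing the base point changes $d(x,g^nx)$ by $O(1)$, and $|g|>0$ exactly when $R\neq\emptyset$. So Theorem \ref{T3} follows from Propositions \ref{length} and \ref{orbit}.

Theorem \ref{T2} is trivial for elliptic $g$. Otherwise, after subdividing and rescaling, we may assume that $g$ has a combinatorial axis. Suppose $B_-\cup B_*\ne\emptyset$. This set is closed under predecessors, so it contains some $v$ with no predecessor at all. Each $g^kv$, $0\le k<n$, is then minimal in $P(o,g^no)$, hence dual to an edge at $o$. For large $n$ this contradicts local finiteness. Symmetrically $B_+=\emptyset$.

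Thus $A=R\cup B_0$. In particular $R\neq\emptyset$ and $D_\pm=0$. By Proposition \ref{length} and Lemma \ref{support}, $g$ is parabolic exactly when $\mu>0$.
\end{proof}

\begin{example}
The logarithm does occur without local finiteness. Take the poset generated by $h_k<h_{k+1}$ and $h_k<v_k$, $k\in\mathbb Z$. Form the cube complex of the order ideals that differ by a finite set from $\{h_k,v_k:k<0\}$. The shift has $E=1$, $\mu=D_-=0$ and $D_+=1$. So $d(x,g^nx)=n+\frac12\log n+O(1)$.
\end{example}

\section{On Thompson's Groups}

We now let $g\in G$ have infinite order, and fix a combinatorial axis through a vertex $o$ of $X_G$. Section 3.1 proves Theorem \ref{T1}. Section 3.2 specializes it to $F$, and Section 3.3 computes the constant of Theorem \ref{T2} for irreducible elements.

\subsection{Periodic Points}

By Lemma \ref{zip} the moves along the axis have distinct labels. We identify each move with its label and with its hyperplane, and call it recurrent or transient according to its translate in $A$.

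Each move \emph{consumes} one or two charts of a vertex and \emph{creates} two or one. A consumed chart never returns. Indeed, after a split it stays outside $Z$, and after a merge it stays the child of an element of $Z$. Draw an \emph{arrow} from a move to a later move if the second consumes a chart created by the first.

\begin{lemma}\label{arrows}
The arrows generate the order on the hyperplanes crossing the axis, so their quotient by $\langle g\rangle$ is a delay graph. In this graph each class is a simple cycle, made only of splits or only of merges. If it has $\ell$ vertices and total delay $m$, then $E_K=\ell^2/m$.
\end{lemma}

\begin{proof}
No arrow goes from a merge to a split, since the two moves would have the same label. So an arrow goes from a split $\phi$ to the split of a child of $\phi$, or from the merge of a child of $\chi$ to the merge $\chi$, or from a split $\phi$ to a merge $\chi\neq\phi$ having a common child with $\phi$.

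In each case the two moves occur in this order in every geodesic joining the ends of a long segment of the axis. In the first two cases this is because each $Z(x)$ is closed under taking children. In the third it is because no $Z(x)$ contains both $\phi$ and $\chi$. So by (H3) each arrow is an order relation.

Conversely, two consecutive moves span a square if the second consumes no chart created by the first, and they can then be exchanged. Every ordering of the moves of a finite segment that respects the arrows is reached by such exchanges. By (H3), there are no order relations beyond those generated by arrows. In the quotient, an arrow $v\to g^mw$ becomes an edge of delay $m$.

A directed cycle cannot contain both splits and merges. A split has at most one incoming arrow, and a merge has at most one outgoing arrow. So each class is a simple cycle. Positive numbers are the lengths of a periodic schedule on such a cycle exactly when their sum is at most $m$. The least cost is therefore $\ell^2/m$.
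\end{proof}

For any chart $\phi$, the condition $g^n\phi\in Z(o)$ is equivalent to $\phi\in Z(g^{-n}o)$. As $n$ runs over $\mathbb Z$, its truth value changes once if $\phi$ is a label of the axis, and never otherwise. The sets $Z(o)$ and $Z(O)$ differ by a finite set. We conclude:
\begin{itemize}
\item[$(**)$] Suppose the charts $g^n\phi$ are distinct, as they are for a label. Up to a finite set, $\{n\in\mathbb Z:g^n\phi\text{ is standard}\}$ equals $\mathbb N$ if $\phi$ is a split of the axis, $-\mathbb N$ if it is a merge of the axis, and $\emptyset$ or $\mathbb Z$ otherwise.
\end{itemize}

\begin{lemma}\label{periodic}
A label is recurrent if and only if its image contains a periodic point. The classes correspond bijectively to the periodic orbits with $\lambda\neq0$. A class with $\ell$ vertices and total delay $m$ corresponds to an orbit of $m$ points, with $\lambda=-\ell/m$ for splits and $\lambda=\ell/m$ for merges.
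\end{lemma}

\begin{proof}
Passing to $g^{-1}$ exchanges splits and merges, so we consider only splits.

Let $\phi$ be a recurrent split. Going around its cycle gives $g^k\phi=\phi w$, with $k\geq1$ and $w$ non-empty. Then $\phi(www\cdots)$ is a periodic point with $\lambda<0$. It attracts the whole image of $\phi$ under $g^k$, so it is the only periodic point there.

Conversely, suppose that the image of a split $\phi$ contains a point of period $m$. By $(**)$, after translating $\phi$ we may assume that all $g^{jm}\phi$, $j\ge0$, are standard. They are distinct, and their images all contain this point. So $g^{jm}\phi=\phi w$ for some $j\geq 1$ and some non-empty $w$. Since $\phi$ must be split before $\phi w$, we get $\phi<g^{jm}\phi$. Thus $\phi$ is recurrent.

Now let $p$ have least period $m$, with $(g^m)'(p)=2^{-\ell}$ and $\ell\ge1$. Let $\phi_j$ be the standard chart of the cone of depth $j$ containing $p$. For large $j$, the charts $g^n\phi_j$ with $n\ge0$ are standard, and $g^m\phi_j=\phi_{j+\ell}$. On the other hand $g^{-km}\phi_j$ is not standard when $k\ell>j$, because it has derivative $2^{k\ell-j}>1$ at some point. By $(**)$, $\phi_j$ is a split of the axis for all large $j$. There are arrows $\phi_j\to\phi_{j+1}$.

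The only periodic point in the image of $\phi_j$ is $p$. So $g^k\phi_j=\phi_{j'}$ forces $m\mid k$, and hence $j\equiv j'\pmod\ell$. The $\phi_j$ therefore project onto a cycle with $\ell$ vertices and total delay $m$. By Lemma \ref{arrows} this cycle is a class.

This class depends only on the orbit of $p$. It also determines the orbit, through the periodic points in the images of its labels. Finally, every class of splits arises in this way: if $g^k\phi=\phi w$, the charts $g^{ik}\phi$ for large $i$ are standard charts of small cones around $\phi(www\cdots)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The orbit corresponding to a class $K$ contributes $m(\ell/m)^2=E_K$ to $\sum_p\lambda(p)^2$. So the formula for $|g|$ follows from Proposition \ref{length}. By the same proposition, (a) means that $A=R$.

Lemma \ref{periodic} gives $|R|=\sum_p|\lambda(p)|$. Lemma \ref{zip} gives $n|A|=\rho(o,g^no)=2N(g^n)+O(1)$. Hence (a) is equivalent to (c).

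If $wC$ has no periodic point, the charts $g^n\iota_w$ are distinct. By $(**)$, condition (b) fails exactly when some standard chart with no periodic point in its image is a label. Every label has a standard translate. So by Lemma \ref{periodic}, (b) fails exactly when some label is transient.
\end{proof}

\begin{remark}
The set $A$ has as many splits as merges. So a hyperbolic element satisfies $\sum_p\lambda(p)=0$. For irreducible elements of $F$ this is Salajan's necessary condition $g'(0)g'(1)=1$.
\end{remark}

\subsection{Parabolic Isometries in $F$}

A \emph{bump} of $g\in F$ is a component $J=(a,b)$ of the set of points of $[0,1]$ moved by $g$. Its \emph{tiles} are the maximal closed standard dyadic intervals contained in $J$. They cover $J$ and are ordered like $\mathbb Z$. Let $L_J:J\to\mathbb R$ be an increasing homeomorphism that maps the tiles linearly onto the intervals $[j,j+1]$, $j\in\mathbb Z$.

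\begin{proposition}\label{bumps}
An element $g\ne1$ of $F$ is hyperbolic if and only if, for every bump $J$, the map $L_JgL_J^{-1}$ is conjugate to a translation by a homeomorphism of $\mathbb R$ that agrees with an integer translation near $-\infty$ and with an integer translation near $+\infty$.
\end{proposition}

\begin{proof}
The cones with no periodic point correspond to the standard intervals contained in bumps. So we may examine condition (b) of Theorem \ref{T1} on one bump $J=(a,b)$. Both conditions are unchanged by inverting $g$, so assume that $g$ moves $J$ to the right.

Take the binary expansion of $a$ that does not end in $111\cdots$. The tiles near $a$ are the cones $w1C$ for which $w0$ is a long prefix of this expansion. The element $g$ fixes the expansion and is rigid on a cone around it. So it maps the tiles near $a$ linearly onto tiles. The same holds near $b$. Thus $\tilde g=L_JgL_J^{-1}$ is a translation by a positive integer near each end of $\mathbb R$, say by $m$ near $-\infty$. Put
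$$H_g(t)=\lim_{n\to\infty}\tilde g^{\,n}(t-nm).$$
This is the unique homeomorphism that is the identity near $-\infty$ and satisfies $H_g(t+m)=\tilde gH_g(t)$. (It is the map underlying the Mather invariant; compare \cite{BM}.) The condition in the statement says that $H_g$ is an integer translation near $+\infty$.

Assume (b), and let $I$ be a tile near $a$. All negative powers of $g$ map $I$ rigidly onto tiles. So $g^n$ is rigid on $I$ for large $n$, and then $g^nI$ lies in a tile $I'$ near $b$. All positive powers are rigid on $I'$, so $g^{-k}$ is rigid on $I'$ for large $k$. The standard interval $g^{-k}I'\subset J$ contains the tile $g^{n-k}I$, and so equals it. Hence $g^n$ maps $I$ linearly onto $I'$. Apply this to $m$ consecutive tiles. It follows that $H_g$ maps each $[j,j+1]$ with $j$ large linearly onto another such interval. So it is an integer translation near $+\infty$.

Conversely, assume this property of $H_g$. Then $g^n$ is rigid on any given tile near $a$ for all large $n$, and $g^{-n}$ is rigid on any given tile near $b$ for all large $n$. Let $I\subset J$ be a standard interval on which all large negative powers are rigid. One of them maps $I$ into a tile near $a$, so all large positive powers are rigid on $I$ too. The opposite implication is symmetric. Together with $(**)$, this gives (b).
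\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Let $L=L_{(0,1)}$. Then $Lx_0L^{-1}$ is $t\mapsto t+1$. So the non-zero powers of $x_0$ are hyperbolic, and so are their conjugates.

Let $g$ be irreducible and hyperbolic. We may assume that it moves points to the right. Then $f=L^{-1}H_gL$ satisfies $fx_0^mf^{-1}=g$. On each interval $(0,1-\varepsilon]$ the map $f$ agrees with $g^nx_0^{-nm}$ for large $n$, and near $1$ it agrees with a power of $x_0$. Hence $f\in F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
We start with an argument of Brin and Squier \cite{BS}. Take elements $f_1,f_2$ of the subgroup with $f=[f_1,f_2]\ne1$. Choose a component $U$ of the set of points moved by $f_1$ or $f_2$, on which $f$ is non-trivial. Both $f_i$ are linear near each end of $U$, so $f|_U$ is supported in a compact interval $[s,t]\subset U$. The $f_i$ have no common fixed point in $U$, so some $g\in\langle f_1,f_2\rangle$ has $g(s)>t$.

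The bump $J$ of $g$ that contains $[s,t]$ is also a bump of $fg$, and the two elements agree near its ends. Let $\omega$ be the homeomorphism of $J$ equal to $g^jfg^{-j}$ on $g^j[s,t]$ for each $j\ge0$, and to the identity elsewhere. Then $\omega g\omega^{-1}=fg$ on $J$. By uniqueness,
$$H_{fg}=(L_J\omega L_J^{-1})H_g .$$
The map $L_J\omega L_J^{-1}$ has both fixed and non-fixed points arbitrarily near $+\infty$. So $H_g$ and $H_{fg}$ cannot both be translations near $+\infty$. By Proposition \ref{bumps}, $g$ or $fg$ is parabolic.
\end{proof}

\subsection{An Explicit Constant}

Let $g\in F$ be irreducible, with $\alpha=|\log_2g'(0)|$ and $\beta=|\log_2g'(1)|$. There is one class of splits and one class of merges, and their weights $E_K$ are $\alpha^2$ and $\beta^2$ in some order. No arrow enters the first class or leaves the second. So every element of $B_0=A\setminus R$ lies between them.

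Put $D=D(B_0,\prec)$, and suppose that $g$ is parabolic. If the two entries of $u$ are at distance $s$, the least value of $W_0$ is $D^2/s$, and the least value of $\|u\|$ is $s\alpha\beta/\sqrt{\alpha^2+\beta^2}$. Therefore $\mu=D^2\alpha\beta/\sqrt{\alpha^2+\beta^2}$, and
$$c(g)=\frac{3\,(\pi\alpha\beta D^2)^{2/3}}{2\,(\alpha^2+\beta^2)^{5/6}}.$$

\begin{example}
Section 2.2 of \cite{Sal} studies the element
$$g:\quad000z\mapsto0z,\quad001z\mapsto100z,\quad01z\mapsto101z,\quad1z\mapsto11z,$$
which has $\alpha=2$ and $\beta=1$. The cones on which $g^n$ is not rigid are the $0^jC$ with $0\le j\le2n$. So $N(g^n)=2n+1$ and $|A|=4$, while $|R|=3$. There is exactly one transient element, so $D=1$ and
$$d(x,g^nx)=\sqrt5\,n+\frac{3\,(2\pi)^{2/3}}{2\cdot5^{5/6}}\,n^{1/3}+O(1).$$
\end{example}

\section*{Conclusion}

The type of every cubical automorphism is now determined, and its orbit growth is known up to a bounded term. Our argument gives no information about that term.

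\medskip
\noindent\emph{Problem.} For $g\in F$ and $x\in X_F$, does $d(x,g^nx)-n|g|-c(g)n^{1/3}$ converge? If so, describe the limit as a function of $x$.

\begin{thebibliography}{99}
\bibitem{AWW} Y. Algom-Kfir, B. Wajnryb, P. Witowicz, \emph{A parabolic action on a proper, CAT(0) cube complex}, J. Group Theory 16 (2013); arXiv:1209.5804.
\bibitem{AOS} F. Ardila, M. Owen, S. Sullivant, \emph{Geodesics in CAT(0) cubical complexes}, Adv. in Appl. Math. 48 (2012), 142--163.
\bibitem{BM} J. Belk, F. Matucci, \emph{Conjugacy and dynamics in Thompson's groups}, Geom. Dedicata 169 (2014); arXiv:0708.4250.
\bibitem{Br} M. Bridson, \emph{On the semisimplicity of polyhedral isometries}, Proc. Amer. Math. Soc. 127 (1999).
\bibitem{BS} M. Brin, C. Squier, \emph{Groups of piecewise linear homeomorphisms of the real line}, Invent. Math. 79 (1985).
\bibitem{F1} D. Farley, \emph{Finiteness and CAT(0) properties of diagram groups}, Topology 42 (2003).
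\bibitem{F2} D. Farley, \emph{Actions of picture groups on CAT(0) cubical complexes}, Geom. Dedicata 110 (2005).
\bibitem{FFT} T. Fern\'os, M. Forester, J. Tao, \emph{Effective quasimorphisms on right-angled Artin groups}, arXiv:1602.05637.
\bibitem{Ha} F. Haglund, \emph{Isometries of CAT(0) cube complexes are semi-simple}, arXiv:0705.3386.
\bibitem{Hu} B. Hughes, \emph{Local similarities and the Haagerup property}, with an appendix by D. Farley, Groups Geom. Dyn. 3 (2009).
\bibitem{Le} I. Leary, \emph{A metric Kan--Thurston theorem}, J. Topol. 6 (2013).
\bibitem{Sag} M. Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. 71 (1995).
\bibitem{Sal} D.-T. Salajan, \emph{CAT(0) geometry for the Thompson group}, thesis, EPFL, 2012; arXiv:1203.5749.
\end{thebibliography}

\end{document}
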